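\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Bourgain's incidence conjecture\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

In this note we give a short proof of the theorem of Ellenberg and Hablicsek~\cite{EH} on points and lines in $3$-space over an arbitrary field. The proof uses one dimension count and one application of B\'ezout's theorem. It needs no pigeonholing, pruning, sampling or induction, and it is the same in every characteristic.

Let $k$ be a field with algebraic closure $\bar k$. By a {\em surface} of degree $e$ we mean the zero set $V(P)\subset \bar k^3$ of an irreducible polynomial $P\in\bar k[x,y,z]$ of degree $e$. For $a,v\in\bar k^3$, write
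\[
P(a+v)=P(a)+\nabla P(a)\cdot v+P_2(a;v)+\cdots,
\]
where $P_2(a;v)$ collects the terms of degree $2$ in $v$. (No division by $2$ is involved.) Following \cite{EH}, we call $V(P)$ {\em flexy} if, at each of its smooth points $a$, the linear form $\nabla P(a)\cdot v$ divides the quadratic form $P_2(a;v)$. Equivalently, $P_2(a;\cdot)$ vanishes on the plane $\nabla P(a)^\perp=\{v:\nabla P(a)\cdot v=0\}$.

\begin{thm}\label{th:main}
Let $k$ be any field and $L$ a set of $N^2$ lines in $k^3$. Suppose that, for every $e$, each flexy surface of degree $e$ contains at most $2Ne$ lines of $L$. If $S\subset k^3$ has at least $N$ points on every line of $L$, then $|S|>N^3/384$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1]{EH} with an explicit constant. The condition on planes stated there is the case $e=1$, since planes are flexy. It is enough to impose the hypothesis on surfaces defined over $k$; see Remark~\ref{re:field}.
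\end{rem}

Over $\R$ the only flexy surfaces are planes, and the statement is Bourgain's conjecture, proved by Guth and Katz~\cite{GK} with the polynomial method of Dvir~\cite{Dvir}. Both \cite{GK} and \cite{EH} use dyadic pigeonholing and several refinements of the points and lines to reach a single irreducible surface, on which they count singular lines and flat lines separately. Guth and Katz remark that working with reducible polynomials would save pigeonholing at the cost of more algebra.

Elekes, Kaplan and Sharir~\cite[\S 4.1]{EKS} took that route over $\R$, and theirs is the argument closest to ours. They remove the planar components together with the points and lines on them. They then bound the singular lines and the flat lines of what remains by two separate inductions on the factors \cite[Propositions 3 and 8]{EKS}. Other approaches give more general incidence bounds with heavier tools. Koll\'ar~\cite{Kollar} uses ruled surfaces and the arithmetic genus, and obtains a better constant in characteristic $0$. Pham, Shen, Tran and Xue~\cite{PSTX} interpolate in both point and direction variables. In characteristic $p$, these two papers give the bound $cN^3$ when $N$ is at most of order $p$.

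Our ingredients come from this earlier work. Lemmas~\ref{le:bezout} and~\ref{le:triple} go back to \cite{GK}. The formula in the proof of Lemma~\ref{le:triple} is a characteristic-free form of one in \cite{EKS}, and treating singular and flat points together follows Guth's plane detection lemma~\cite{Guth}. Counting the points that lie on at most two lines is an idea from \cite{EKS}. As in \cite{Kollar}, we start from a polynomial $F$ of least degree vanishing on all of $S$. What we add is a way of handling the factors of $F$. For a non-flexy factor $P$, we multiply the polynomial that detects flat points of $V(P)$ by the cofactor $F/P$. The product has small degree, is prime to $P$, and vanishes wherever three lines of $L$ meet, {\em whichever components those lines lie in}. Thus the original configuration never has to be refined, and no component has to be selected or removed.

The argument also shows how the bound decays when more lines are allowed in flexy surfaces.

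\begin{prop}\label{pr:K}
Let $K\geq 1$. If $2Ne$ is replaced by $KNe$ in the hypothesis of Theorem~\ref{th:main}, then $|S|>N^3/(384K)$.
\end{prop}

The dependence on $K$ cannot be improved in general. Take $k=\F_{p^2}$ and $N=p^2$. The Heisenberg surface $x-x^p+yz^p-zy^p=0$ of \cite[\S 8]{MT} and \cite{EH} has degree $p+1$, has $p^5$ points over $k$, and contains a set of $p^4$ lines defined over $k$. By Lemma~\ref{le:bezout}, any other surface of degree $e$ contains at most $(p+1)e$ of these lines. So the hypothesis holds with $K=p$, while $|S|=N^3/K$.

\bigskip

We turn to the proof of Theorem~\ref{th:main}. From here on we work over $\bar k$. The only outside result we use is B\'ezout's theorem for plane curves: over any field, two coprime polynomials in two variables, of degrees $m$ and $n$, have at most $mn$ common zeros. We need it in the following standard form.

\begin{lem}\label{le:bezout}
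If $P$ is irreducible and does not divide $Q$, then at most $\deg P\cdot\deg Q$ lines lie in $V(P)\cap V(Q)$.
\end{lem}

\begin{proof}
Given finitely many such lines, choose coordinates in which each has the form $x=\alpha+\beta z$, $y=\gamma+\delta z$. The pairs $(\alpha+\beta z,\gamma+\delta z)\in\bar k(z)^2$ are distinct common zeros of $P$ and $Q$, regarded as elements of $\bar k(z)[x,y]$. They are coprime in that ring by Gauss's lemma, so B\'ezout's theorem applies.
\end{proof}

\begin{lem}\label{le:triple}
If the surface $V(P)$ is not flexy, there is a polynomial $G$ of degree at most $3\deg P$, not divisible by $P$, which vanishes at every point where three distinct lines contained in $V(P)$ meet.
\end{lem}

\begin{proof}
By hypothesis there are a smooth point $b\in V(P)$ and a vector $u\in\nabla P(b)^\perp$ with $P_2(b;u)\neq0$. For $n\neq0$, the linear map $w\mapsto n\times w$ has rank $2$, so its image is all of $n^\perp$. We can therefore choose $w$ with $\nabla P(b)\times w=u$. Put
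\[
G(a)=P_2\bigl(a;\,\nabla P(a)\times w\bigr).
\]
Then $\deg G\leq3\deg P$, and $P\nmid G$ because $G(b)\neq0=P(b)$.

Suppose three distinct lines in $V(P)$ pass through $a$, with directions $v_1,v_2,v_3$. If $\nabla P(a)=0$, then $G(a)=0$. Otherwise, since $P(a+tv_i)$ vanishes identically in $t$, we have $v_i\in\nabla P(a)^\perp$ and $P_2(a;v_i)=0$. A quadratic form on a $2$-dimensional space with three pairwise independent zeros is zero. So $P_2(a;\cdot)$ vanishes on $\nabla P(a)^\perp$, and again $G(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $S$ is finite. Let $F$ be a nonzero polynomial of least degree $d$ vanishing on $S$. By minimality, $F$ is squarefree and evaluation on $S$ is injective on polynomials of degree less than $d$. Hence $|S|\geq\binom{d+2}{3}>d^3/6$, and we are done if $d\geq N/4$. So suppose $d<N/4$. Then $F$ has more than $d$ zeros on each line of $L$, and so vanishes on it.

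Call a point {\em triple} if it lies on at least three lines of $L$, and call a line of $L$ {\em crowded} if it contains more than $3d$ triple points. Let $P$ be an irreducible factor of $F$. We claim that
\begin{equation}\label{eq:claim}
\text{if $V(P)$ is not flexy, it contains at most $3d\deg P$ crowded lines.}\tag{$*$}
\end{equation}
Take $G$ from Lemma~\ref{le:triple} and set
\[
Q=G\cdot(F/P).
\]
Then $\deg Q\leq3d$, and $P\nmid Q$ since $P$ divides neither factor. Moreover $Q$ vanishes at every triple point. Indeed, if three lines of $L$ through the point lie in $V(P)$, then $G$ vanishes there; if not, one of them lies in $V(F/P)$, and $F/P$ vanishes there. So $Q$ vanishes on every crowded line, and Lemma~\ref{le:bezout} gives \eqref{eq:claim}.

Thus $V(P)$ always contains at most $2N\deg P$ crowded lines: by hypothesis if it is flexy, and by \eqref{eq:claim} if it is not. Summing over the factors of $F$, there are at most $2Nd<N^2/2$ crowded lines. Each of the remaining lines contains at least $N-3d>N/4$ points of $S$ that are not triple, and each such point lies on at most two lines of $L$. Therefore
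\[
|S|>\frac12\cdot\frac{N^2}{2}\cdot\frac N4=\frac{N^3}{16}.\qedhere
\]
\end{proof}

\begin{rem}\label{re:field}
If $P$ is not proportional to a polynomial over $k$, the bound in \eqref{eq:claim} holds even when $V(P)$ is flexy, so the hypothesis is not needed for such surfaces. To see this, write $P=\sum\alpha_iR_i$, with nonzero $R_i\in k[x,y,z]$ and with $\alpha_i\in\bar k$ linearly independent over $k$. Then $R_1$ has degree at most $\deg P$, is not divisible by $P$, and vanishes on $V(P)\cap k^3$. Since triple points lie in $k^3$, we may take $G=R_1$.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{pr:K}]
Keep the notation above. We may again assume $d<N/4$, and \eqref{eq:claim} still holds. Let $H$ be the product of those irreducible factors $P$ of $F$ for which $V(P)$ contains more than $N\deg P$ crowded lines, and let $h=\deg H$. These factors are flexy by \eqref{eq:claim}, so there are at most $KNh+Nd$ crowded lines. If $h\leq N/(4K)$, this is less than $N^2/2$, and $|S|>N^3/16$ as before.

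Suppose instead that $h>N/(4K)$. A polynomial of degree less than $N$ that vanishes on $S$ vanishes on every line of $L$. By Lemma~\ref{le:bezout} it is divisible by each irreducible factor of $H$, and hence by $H$. Counting dimensions and using $h\leq d<N/4$, we get
\[
|S|\geq\binom{N+2}{3}-\binom{N-h+2}{3}\geq\frac{h(N-h)^2}{2}>\frac{9N^3}{128K}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{Dvir}
Z.~Dvir, {\em On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. {\bf 22} (2009), 1093--1097.

\bibitem{EKS}
G.~Elekes, H.~Kaplan and M.~Sharir, {\em On lines, joints, and incidences in three dimensions}, J. Combin. Theory Ser. A {\bf 118} (2011), 962--977. Numbering as in arXiv:0905.1583.

\bibitem{EH}
J.~S.~Ellenberg and M.~Hablicsek, {\em An incidence conjecture of Bourgain over fields of positive characteristic}, arXiv:1311.1479 (2013).

\bibitem{Guth}
L.~Guth, {\em The Polynomial Method}, notes for MIT course 18.S997, Fall 2012, Lecture 22.

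\bibitem{GK}
L.~Guth and N.~H.~Katz, {\em Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. {\bf 225} (2010), 2828--2839.

\bibitem{Kollar}
J.~Koll\'ar, {\em Szemer\'edi--Trotter-type theorems in dimension 3}, Adv. Math. {\bf 271} (2015), 30--61.

\bibitem{MT}
G.~Mockenhaupt and T.~Tao, {\em Restriction and Kakeya phenomena for finite fields}, Duke Math. J. {\bf 121} (2004), 35--74.

\bibitem{PSTX}
T.~Pham, C.-Y.~Shen, D.~T.~Tran and B.~Xue, {\em Distance conjectures via incidence theorems} (also titled {\em Quadratic distances in even dimensions over prime fields}), arXiv:2610.01795 (2026).

\end{thebibliography}

\end{document}
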